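\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the onset of wave turbulence]{A short proof of the onset of wave turbulence for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take the cubic Schr\"odinger equation on a large generic torus of dimension $d\ge3$, and give the Fourier modes of the data independent uniform phases. Buckmaster, Germain, Hani and Shatah proved that the mean spectrum then starts to move as the wave kinetic equation predicts. We give a short proof of their theorem, on a longer time interval. One induction on moments replaces the Feynman diagrams, an energy estimate replaces the Strichartz estimates, and Poisson summation with a first moment bound replaces the pair correlation theory of quadratic forms.
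\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The kinetic equation}
Wave turbulence theory describes the average transfer of energy among many weakly interacting waves by a closed equation of Boltzmann type. Its basic model is
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu-\Delta_\beta u=-\lambda^2|u|^2u,\qquad x\in\T^d_L=(\R/L\Z)^d,\qquad \Delta_\beta=\frac1{2\pi}\sum_{j=1}^d\beta_j\partial_j^2,
\end{equation}
where $d\ge 3$, $\lambda>0$ and $\beta\in[1,2]^d$. Put $e(x)=e^{2\pi ix}$, $\Z^d_L=L^{-1}\Z^d$ and $Q(k)=\sum_j\beta_j(k\cdot \mathbf e_j)^2$, where $(\mathbf e_j)$ is the standard basis. We write the solution and its random data as
\begin{equation}\label{data}
u(t,x)=\frac1{L^d}\sum_{k\in\Z^d_L}a_k(t)\,e\big(k\cdot x+tQ(k)\big),\qquad a_k(0)=\sqrt{\phi(k)}\,e(\vartheta_k).
\end{equation}
Here $\phi\ge0$ is a Schwartz function on $\R^d$, and the $\vartheta_k$ are independent and uniform on $[0,1]$. The strength of the nonlinearity and the kinetic time are
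\[
\alpha=\frac{\lambda^2}{L^d},\qquad \tau=\frac1{2\alpha^2}=\frac{L^{2d}}{2\lambda^4}.
\]
The theory predicts that $\E|a_k(t)|^2$ is close to the solution of the wave kinetic equation $\partial_t\rho=\tau^{-1}\mathcal T(\rho)$ with $\rho(0)=\phi$. The collision operator is
\[
\mathcal T(\phi)(k)=\int_{k_1-k_2+k_3=k}\Phi\,\delta(\Omega)\,dk_1\,dk_3,
\]
where, with $k_0=k$ and $\phi_j=\phi(k_j)$,
\[
\Phi=\phi_1\phi_2\phi_3-\phi_0\phi_2\phi_3+\phi_0\phi_1\phi_3-\phi_0\phi_1\phi_2,\qquad
\Omega=Q(k_0)-Q(k_1)+Q(k_2)-Q(k_3).
\]
As usual, $\delta(\Omega)$ is the limit of $h^{-1}\chi(\Omega/h)$ as $h\to0^+$, for $\chi\in C_c^\infty(\R)$ with integral $1$.

\subsection{Background}
The physical theory is presented in \cite{Naz}. Lukkarinen and Spohn \cite{LS} treated a lattice model at equilibrium. Away from equilibrium, the first theorem for \eqref{NLS} is that of Buckmaster, Germain, Hani and Shatah \cite{BGHS}, who verified the prediction to first order in $t/\tau$. Their proof combines Feynman trees, the long time Strichartz estimates of \cite{DGG}, and an extension of Bourgain's pair correlation theorem \cite{Bou} that uses the fourth moment of the zeta function.

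Deng and Hani \cite{DH1} and Collot and Germain \cite{CG1,CG2} reached longer times. Deng and Hani then reached the kinetic time and went beyond it \cite{DH2,DH3,DH4}; see also \cite{BC} on the combinatorics involved. All these proofs rest on diagrams. The time range obtained below is contained in that of \cite{DH1}, so the contribution of this paper is the proof. From \cite{DH1,CG1} we take the plan of expanding to a high fixed order and then estimating a very small remainder.

A different tradition studies the equations satisfied by moments or cumulants. It goes back to Benney, Saffman and Newell \cite{BS,BN}, and is developed in \cite{LM,LPV}. The closest work in method that we know is by Dymov \cite{Dy}, who controls a cumulant hierarchy on subkinetic times for a Schr\"odinger model with a stochastic perturbation. For particles, Duerinckx and Saint-Raymond \cite{DS} extract a short time kinetic correction from a priori bounds on cumulants. Our argument belongs to this tradition. We have not found its main estimate, Lemma \ref{moments}, in the literature.

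\subsection{The three difficulties}
\begin{enumerate}[(a),leftmargin=*]
\item \emph{The modes do not stay independent.} The term of order $n$ in the expansion of $\E|a_k|^2$ has the natural size $(\alpha t)^n$. The effect to be detected has size $\alpha^2t$, so a factor $t^{-1}$ must be gained. We first bound all mixed moments of the iterates by their natural size, ignoring every oscillation. The factor $t^{-1}$ then comes from a single integration by parts, at the last interaction.

\item \emph{The solution must exist for a long time.} The same moment bounds show that the truncated expansion, multiplied by $L^{d/2}$, is essentially bounded pointwise. For $\alpha t\ll1$ its stability is then an elementary energy estimate.

\item \emph{Lattice sums must be replaced by integrals at a very fine scale.} We bound the relevant exponential sum by a product of $d$ factors, each depending on one $\beta_j$. Each factor has mean about $L^{-1}$ at large times. This is what allows times up to almost $L^d$. Averaging such a product over the coefficients is a known device, used for Strichartz estimates in \cite{DGG}.
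\end{enumerate}

\subsection{The main result}
In dimension three the statement reads as follows. The general one is Theorem \ref{main}.

\begin{theorem}\label{intro}
Let $d=3$, $0<\eps\le\frac14$ and $A>0$. For almost every $\beta$, all sufficiently large $L$ and all $\lambda\ge L^{-A}$,
\[
\E|a_k(t)|^2=\phi(k)+\frac t\tau\mathcal T(\phi)(k)+O\Big(L^{-\eps}\frac t\tau\Big),\qquad L^\eps\le t\le\frac{L^{3-2\eps}}{\max(1,\lambda^2)},
\]
uniformly in $k\in\Z^3_L$.
\end{theorem}

The proof has three components.
\begin{enumerate}[(1),leftmargin=*]
\item Sections \ref{s:lead} and \ref{s:mom} compute the expansion to second order and bound its higher terms.
\item Sections \ref{s:stab} and \ref{s:rand} show that the solution stays close to the expansion.
\item Section \ref{s:nt} compares lattice sums with integrals. It does not depend on the other two components.
\end{enumerate}
They are assembled in Section \ref{s:proof}.

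\subsection{Notations}
We write $\jb x=(1+|x|^2)^{1/2}$. Norms on $\T^d_L$ are taken with respect to Lebesgue measure, and $L\ge2$ is any real number. Implicit constants may depend on $d,\beta,\phi,\eps,A$ and on the fixed orders of iterates and moments. They never depend on $L$, $\lambda$, $t$ or the wave numbers.

For fixed $k$, we parametrize the solutions of $k_1-k_2+k_3=k$ by $z=(\xi,\eta)\in\R^{2d}$:
\begin{equation}\label{param}
k_1=k+\xi,\qquad k_2=k+\xi+\eta,\qquad k_3=k+\eta,\qquad\text{so that}\qquad \Omega=2\sum_{j=1}^d\beta_j\xi_j\eta_j .
\end{equation}
Sums over $z$ run over $\Z^{2d}_L$. We set
\[
\|f\|_*=\max_{|\gamma|\le2d+1}\ \sup_{z\in\R^{2d}}\jb z^{5d}|\partial^\gamma f(z)|,\qquad
K_t(\Omega)=\Big|\int_0^te(s\Omega)\,ds\Big|^2=\frac{\sin^2(\pi t\Omega)}{(\pi\Omega)^2}.
\]
Any three of $k_0,k_1,k_2,k_3$ form a linear system of coordinates for $(k,z)$. Hence each of the four products in $\Phi$ is a Schwartz function of $(k,z)$, and has $\|\cdot\|_*$ norm $O(1)$ uniformly in $k$.

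\section{The general result}

\begin{theorem}\label{main}
Let $d\ge3$. Almost every $\beta\in[1,2]^d$ has the following property. Fix a Schwartz function $\phi\ge0$, and numbers $0<\eps\le\frac14$ and $A>0$. Let $L$ be sufficiently large, let $\lambda\ge L^{-A}$, and put
\begin{equation}\label{T}
T=\frac{L^{d-2\eps}}{\max(1,\lambda^2)}=L^{-2\eps}\min(\alpha^{-1},L^d).
\end{equation}
There is an event $E$ with $\PP(E)\ge1-e^{-L^\eps}$ on which \eqref{NLS}, with the data \eqref{data}, has a solution in $C([0,T];H^s(\T^d_L))$ for every $s$. Moreover,
\begin{equation}\label{asym}
\sup_{k\in\Z^d_L}\Big|\E\big[|a_k(t)|^2\mathbf 1_E\big]-\phi(k)-\frac t\tau\mathcal T(\phi)(k)\Big|\lesssim L^{-\eps}\frac t\tau,\qquad L^\eps\le t\le T.
\end{equation}
For $d=3,4$ the solution is global for every choice of the phases, and \eqref{asym} also holds without $\mathbf 1_E$.
\end{theorem}

\subsection{Comparison with the original statement}
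The main theorem of \cite{BGHS} (Theorem 2.2 of the arXiv version, whose case $d=3$ is their Theorem 1.1) has the same probability bound and the same error term, for small $\eps$. Its time of validity is
\[
T'\sim\begin{cases}\lambda^{-2}L^{(d+\theta_d)/2-4\eps}&\text{if }L^{(\theta_d-d)/4}\lesssim\lambda\lesssim L^{(d-\theta_d)/4-2\eps},\\
\lambda^{-4}L^{d-8\eps}&\text{if }\lambda\ge L^{(d-\theta_d)/4-2\eps}.\end{cases}
\]
Here $\theta_3=\frac{30}{13}$ and $\theta_d=2+\frac{(d-2)^2}{2(d-1)}$ for $d\ge4$, so that $\theta_d<d$. In both cases
\[
\lambda\gtrsim L^{(\theta_d-d)/4}\qquad\text{and}\qquad T'\lesssim\lambda^{-2}L^{(d+\theta_d)/2-4\eps}.
\]
It follows that $T'\lesssim L^{d-4\eps}/\max(1,\lambda^2)=L^{-2\eps}T$. Thus Theorem \ref{main}, with $A=d$, contains their theorem. For $\lambda\ge1$ it reaches $L^{-2\eps}\sqrt\tau$, the timescale at which \cite{BGHS} aimed.

\subsection{Results quoted}\label{quoted}
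Besides textbook analysis, the proof uses one inequality, due to Weissler \cite{W}. For $q\ge2$ and $r=(q-1)^{-1/2}$, the operator $P_r:e(\nu\vartheta)\mapsto r^{|\nu|}e(\nu\vartheta)$, $\nu\in\Z$, has norm $1$ from $L^2(\R/\Z)$ to $L^q(\R/\Z)$. By Minkowski's inequality the same holds for its tensor powers. Applying this to $P_r^{-1}X$ gives
\begin{equation}\label{hyper}
(\E|X|^q)^{1/q}\le q^{D/2}(\E|X|^2)^{1/2}
\end{equation}
for every polynomial $X$ of degree at most $D$ in the variables $e(\pm\vartheta_k)$. The bound extends to absolutely convergent series of monomials of degree at most $D$.

For the last sentence of Theorem \ref{main} only, we quote global well-posedness, as does \cite{BGHS}. The defocusing cubic equation with $H^1$ data has a unique global solution, which conserves mass, on every rectangular torus of dimension three \cite{BGT} or four \cite[Theorem 1.1]{Y}. Complex conjugation and a rescaling bring \eqref{NLS} to this form.

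\section{Derivation of the leading term}\label{s:lead}

The function $v=L^{d/2}u$ solves $\partial_tv=-i\Delta_\beta v+i\alpha|v|^2v$. Define its iterates by $v^{(0)}=e^{-it\Delta_\beta}v(0)$ and, for $n\ge1$,
\begin{equation}\label{vn}
\partial_tv^{(n)}=-i\Delta_\beta v^{(n)}+i\alpha\sum_{n_1+n_2+n_3=n-1}v^{(n_1)}\overline{v^{(n_2)}}v^{(n_3)},\qquad v^{(n)}(0)=0.
\end{equation}
Write $v^{(n)}=L^{-d/2}\sum_ka^{(n)}_k(t)\,e(k\cdot x+tQ(k))$. Then $a^{(0)}_k=a_k(0)$, and for $n\ge1$,
\begin{equation}\label{an}
\dot a^{(n)}_k=\frac{i\alpha}{L^d}\sum_{n_1+n_2+n_3=n-1}\ \sum_{k_1-k_2+k_3=k}a^{(n_1)}_{k_1}\overline{a^{(n_2)}_{k_2}}a^{(n_3)}_{k_3}\,e(-t\Omega),\qquad a^{(n)}_k(0)=0.
\end{equation}
By induction, $a^{(n)}_k(t)$ is a series of monomials of degree $2n+1$ in the $e(\pm\vartheta_l)$. For fixed $L$, the sum of the moduli of its coefficients decays rapidly in $k$, locally uniformly in $t$. We may therefore exchange sums, derivatives and expectations freely.

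The parts of order $n$ of the two-point and four-point functions are
\[
\rho^{(n)}_k=\sum_{n_0+n_1=n}\E\Big[\overline{a^{(n_0)}_k}a^{(n_1)}_k\Big],\qquad
F^{(n)}_{k,z}=\sum_{n_0+\dots+n_3=n}\E\Big[\overline{a^{(n_0)}_k}a^{(n_1)}_{k_1}\overline{a^{(n_2)}_{k_2}}a^{(n_3)}_{k_3}\Big].
\]
Clearly $\rho_k^{(0)}=\phi(k)$. Call $z$ \emph{nondegenerate} if $\xi\ne0$ and $\eta\ne0$. By \eqref{param}, this means that $\{k_0,k_2\}$ and $\{k_1,k_3\}$ are disjoint. Sums over nondegenerate $z$ are denoted by $\sum^*$.

\begin{lemma}\label{identity}
For $n\ge1$,
\begin{equation}\label{rho}
\rho^{(n)}_k(t)=2\re\Big[\frac{i\alpha}{L^d}\sum_z\nolimits^*\int_0^t\dot F^{(n-1)}_{k,z}(s)\int_s^te(-s'\Omega)\,ds'\,ds\Big].
\end{equation}
In particular $\rho^{(1)}_k=0$.
\end{lemma}

\begin{proof}
By \eqref{an}, we have $\rho_k^{(n)}(0)=0$ and
\[
\dot\rho^{(n)}_k=2\re\Big[\frac{i\alpha}{L^d}\sum_ze(-t\Omega)F^{(n-1)}_{k,z}\Big].
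\]
If $\xi=0$, then $k_1=k$, $k_3=k_2$ and $\Omega=0$. Exchanging $n_0$ with $n_1$ and $n_2$ with $n_3$ shows that $F^{(n-1)}_{k,z}$ is real, so this term contributes nothing. The case $\eta=0$ is symmetric.

If $z$ is nondegenerate, then $F^{(n-1)}_{k,z}(0)=0$. For $n=1$ this follows by averaging over $\vartheta_k$, and for $n>1$ every summand has a factor vanishing at $t=0$. An integration by parts in time now gives \eqref{rho}. Finally, $F^{(0)}$ is constant in time.
\end{proof}

The next computation is classical; compare \cite[Section 3]{BGHS}.

\begin{lemma}\label{second}
We have
$\displaystyle \rho^{(2)}_k(t)=\frac1\tau\Big[L^{-2d}\sum_z\Phi\,K_t(\Omega)+O(t^2L^{-d})\Big]$.
\end{lemma}

\begin{proof}
Let $z$ be nondegenerate, and abbreviate $c_l=a_l(0)$. The derivative $\dot F^{(1)}_{k,z}(s)$ has four terms, one for each factor that may have order $1$. The first is
\[
-\frac{i\alpha}{L^d}\sum_{l_1-l_2+l_3=k}e\big(s\Omega(k,l_1,l_2,l_3)\big)\,\E\big[\overline{c_{l_1}}c_{l_2}\overline{c_{l_3}}\,c_{k_1}\overline{c_{k_2}}c_{k_3}\big].
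\]
The expectation vanishes unless $\{l_1,l_3,k_2\}=\{l_2,k_1,k_3\}$ as multisets. Since $k_2\notin\{k_1,k_3\}$, this forces $l_2=k_2$ and $\{l_1,l_3\}=\{k_1,k_3\}$. So the first term equals $-i\alpha L^{-d}e(s\Omega)(2-\mathbf 1_{k_1=k_3})\phi_1\phi_2\phi_3$.

The other three terms follow by symmetry. Exchanging $k_0$ with $k_2$, or $k_1$ with $k_3$, preserves $F^{(1)}$ and $\Omega$. Exchanging the pair $(k_0,k_2)$ with $(k_1,k_3)$ conjugates $F^{(1)}$ and changes the sign of $\Omega$. Hence $\dot F^{(1)}_{k,z}(s)=-i\alpha L^{-d}e(s\Omega)\Psi$, where
\[
\Psi=(2-\mathbf 1_{k_1=k_3})(\phi_1\phi_2\phi_3+\phi_0\phi_1\phi_3)-(2-\mathbf 1_{k_0=k_2})(\phi_0\phi_2\phi_3+\phi_0\phi_1\phi_2).
\]
Since $2\re\int_0^t\int_s^te((s-s')\Omega)\,ds'ds=K_t(\Omega)$, formula \eqref{rho} gives $\rho^{(2)}_k=\alpha^2L^{-2d}\sum^*\Psi K_t(\Omega)$.

Outside the four subspaces $\xi=0$, $\eta=0$ and $\xi=\pm\eta$, the point $z$ is nondegenerate and $\Psi=2\Phi$. The sum of $|\Phi|+|\Psi|\lesssim\jb z^{-5d}$ over these subspaces is $O(L^d)$, and $K_t\le t^2$. The lemma follows.
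\end{proof}

\section{Moments: bounding the terms in the expansion}\label{s:mom}

\subsection{A bound on all moments}
Write $c^+=c$ and $c^-=\bar c$. Given orders $n_j\ge0$, signs $\sigma_j$ and arbitrary wave numbers $k_j\in\Z^d_L$, for $1\le j\le m$, consider the moment
\[
M(t)=\E\prod_{j=1}^m\big(a^{(n_j)}_{k_j}(t)\big)^{\sigma_j}.
\]
A nonempty set $B\subset\{1,\dots,m\}$ is \emph{neutral} if $\sum_{j\in B}\sigma_j=0$ and $\sum_{j\in B}\sigma_jk_j=0$. Let $p$ be the largest number of blocks in a partition of $\{1,\dots,m\}$ into neutral sets. If no such partition exists, put $p=-\infty$ and $L^{dp}=0$. A neutral set has at least two elements, so $p\le m/2$. Define the weight
\[
\mathfrak w=L^{d(p-m/2)}\prod_{j=1}^m\jb{k_j}^{-5d}.
\]

\begin{lemma}\label{moments}
Let $n=n_1+\dots+n_m$. For all $t\ge0$,
\[
|M(t)|\lesssim_{m,n}(\alpha t)^n\,\mathfrak w,\qquad\text{and, if $n\ge1$,}\qquad|\dot M(t)|\lesssim_{m,n}\alpha(\alpha t)^{n-1}\,\mathfrak w.
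\]
\end{lemma}

The reason is that an interaction replaces one wave number by three, and each neutral block gained in this way costs one free summation variable.

\begin{proof}
We use induction on $n$, for all $m$ at once. If $n=0$, then $M$ vanishes unless every wave number occurs equally often with the two signs. In that case $p=m/2$ and $|M|=\prod_j\phi(k_j)^{1/2}\lesssim\mathfrak w$.

Let $n\ge1$. Since $M(0)=0$, it suffices to bound $\dot M$. Differentiate a factor with $n_j\ge1$ and use \eqref{an}. The pair $(\sigma_j,k_j)$ is replaced by three new pairs
\[
(\sigma_j,l_1),\quad(-\sigma_j,l_2),\quad(\sigma_j,l_3),\qquad l_1-l_2+l_3=k_j.
\]
This produces moments with $m+2$ factors and total order $n-1$. Let $p'=p'(l_1,l_2,l_3)$ be their value of $p$. By the induction hypothesis, the contribution to $\dot M$ is at most a constant times
\[
\alpha L^{-d}\,(\alpha t)^{n-1}L^{-d(m+2)/2}\prod_{i\ne j}\jb{k_i}^{-5d}\sum_{l_1-l_2+l_3=k_j}L^{dp'}\big(\jb{l_1}\jb{l_2}\jb{l_3}\big)^{-5d}.
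\]
So we only need to prove that
\begin{equation}\label{key}
\sum_{l_1-l_2+l_3=k_j}L^{dp'}\big(\jb{l_1}\jb{l_2}\jb{l_3}\big)^{-5d}\lesssim L^{d(p+2)}\jb{k_j}^{-5d}.
\end{equation}

Sort the nonzero terms according to a neutral partition $\pi$ of the $m+2$ indices that has $p'$ blocks. There are $O_m(1)$ partitions, so we may fix $\pi$. Let $r\in\{1,2,3\}$ be the number of its blocks that contain a new index. Merge these $r$ blocks, and replace the three new indices by $j$. The result is a neutral partition of $\{1,\dots,m\}$ with $p'-r+1$ blocks. Therefore
\begin{equation}\label{blocks}
p'\le p+r-1.
\end{equation}

If a block contains exactly one new index, then neutrality determines the corresponding $l_i$ from the old wave numbers. Thus all three $l_i$ are fixed if $r=3$, and one is fixed if $r=2$. Together with $l_1-l_2+l_3=k_j$, this leaves at most $3-r$ free variables in each case. We now use the elementary bounds
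\[
\jb l^{-5d}\jb{k-l}^{-5d}\lesssim\jb k^{-5d},\qquad\sum_{l\in\Z^d_L}\jb l^{-5d}\jb{k-l}^{-5d}\lesssim L^d\jb k^{-5d}.
\]
Apply the second one $3-r$ times and the first one $r-1$ times. The sum of $(\jb{l_1}\jb{l_2}\jb{l_3})^{-5d}$ over the terms attached to $\pi$ is then $O(L^{d(3-r)}\jb{k_j}^{-5d})$. With \eqref{blocks}, this proves \eqref{key}.
\end{proof}

Taking $m=2$ and $m=4$, we obtain
\begin{equation}\label{cov}
\E\big[a^{(n)}_k\overline{a^{(n)}_l}\big]=0\quad(k\ne l),\qquad
\E|a^{(n)}_k|^2\lesssim(\alpha t)^{2n}\jb k^{-10d},\qquad
\E|a^{(n)}_k|^4\lesssim(\alpha t)^{4n}.
\end{equation}

\subsection{Bound on the higher order terms}

\begin{proposition}\label{higher}
Let $\beta$ be as in Theorem \ref{sums}. For $n\ge3$ and $1\le t\le L^{d-2\eps}$,
\[
|\rho^{(n)}_k(t)|\lesssim\frac t\tau\,(\alpha t)^{n-2}\log(2t).
\]
\end{proposition}

\begin{proof}
A nondegenerate quadruple $(k_0,k_1,k_2,k_3)$, with signs $(-,+,-,+)$, does not split into two neutral pairs. So $p=1$ for the moments that make up $F^{(n-1)}_{k,z}$. Also $\jb z\lesssim\max_j\jb{k_j}$. Lemma \ref{moments} therefore gives
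\[
|\dot F^{(n-1)}_{k,z}(s)|\lesssim\alpha(\alpha t)^{n-2}L^{-d}\jb z^{-5d},\qquad0\le s\le t.
\]
The inner integral in \eqref{rho} has modulus at most $\min(t,|\Omega|^{-1})$. Hence
\[
|\rho^{(n)}_k(t)|\lesssim\alpha^2t\,(\alpha t)^{n-2}L^{-2d}\sum_z\jb z^{-5d}\min(t,|\Omega|^{-1}),
\]
and we conclude by \eqref{sum2}.
\end{proof}

\section{Deterministic stability}\label{s:stab}

We work in $H^d(\T^d_L)$, on which $e^{-it\Delta_\beta}$ is an isometry. Uniformly in $L$,
\begin{equation}\label{prod}
\|fg\|_{H^d}\lesssim\|f\|_{H^d}\|g\|_{H^d},\qquad\|fg\|_{H^d}\lesssim\|f\|_{W^{d,\infty}}\|g\|_{H^d},\qquad\|f\|_{H^d}\lesssim L^{d/2}\|f\|_{W^{d,\infty}}.
\end{equation}
The first bound follows from Young's inequality for the Fourier coefficients, since $L^{-d}\sum_k\jb k^{-2d}\lesssim1$. The second is the Leibniz rule, and the third is trivial. By the standard local theory above the exponent $d/2$, smooth data give a unique smooth solution, which continues as long as its $H^d$ norm stays bounded.

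Fix an integer $N\ge d/\eps$, and set
\[
V=\sum_{n=0}^Nv^{(n)},\qquad Y_n=\Big(\frac1T\int_0^T\|v^{(n)}(t)\|_{W^{d,\infty}}^3\,dt\Big)^{1/3}.
\]
Recall from \eqref{T} that $\alpha T\le L^{-2\eps}$.

\begin{proposition}\label{stab}
Suppose that, for a fixed constant $C_0$,
\begin{equation}\label{good}
Y_n\le C_0L^{\eps/2-n\eps}\qquad(0\le n\le N).
\end{equation}
If $L$ is sufficiently large, then $v$ exists and is smooth on $[0,T]$, and
\[
\sup_{0\le t\le T}\|v(t)-V(t)\|_{H^d}\lesssim L^{d/2-N\eps}.
\]
\end{proposition}

\begin{proof}
By \eqref{vn}, the difference $w=v-V$ satisfies $w(0)=0$ and
\[
\partial_tw=-i\Delta_\beta w+i\alpha\big(|V+w|^2(V+w)-|V|^2V+R\big),\qquad
R=\sum_{\substack{n_1,n_2,n_3\le N\\n_1+n_2+n_3\ge N}}v^{(n_1)}\overline{v^{(n_2)}}v^{(n_3)}.
\]
H\"older's inequality in time, \eqref{prod} and \eqref{good} give
\[
\alpha\int_0^T\big(1+\|V\|_{W^{d,\infty}}^2\big)\,dt\lesssim\alpha TL^\eps\le L^{-\eps},\qquad
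\alpha\int_0^T\|R\|_{H^d}\,dt\lesssim\alpha TL^{d/2+3\eps/2-N\eps}\le L^{d/2-N\eps}.
\]
As long as $\|w\|_{H^d}\le1$, the bounds \eqref{prod} also give
\[
\big\||V+w|^2(V+w)-|V|^2V\big\|_{H^d}\lesssim\big(1+\|V\|^2_{W^{d,\infty}}\big)\|w\|_{H^d}.
\]
On any such interval $[0,t]\subset[0,T]$, Duhamel's formula yields
\[
\sup_{[0,t]}\|w\|_{H^d}\lesssim L^{-\eps}\sup_{[0,t]}\|w\|_{H^d}+L^{d/2-N\eps}.
\]
For large $L$ the first term on the right is absorbed, and $\|w\|_{H^d}\lesssim L^{d/2-N\eps}\le L^{-d/2}$. By continuity, $\|w\|_{H^d}$ never reaches $1$ on $[0,T]$. So the solution exists on all of $[0,T]$ and obeys the stated bound.
\end{proof}

\section{Pointwise bounds through randomization}\label{s:rand}

We now check that \eqref{good} is very likely. As in \cite{DH1}, hypercontractivity reduces this to a second moment bound.

\begin{proposition}\label{likely}
There is a constant $C_0$ such that, for large $L$, \eqref{good} holds with probability at least $1-e^{-L^\eps}$.
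\end{proposition}

\begin{proof}
Let $q=2L^\eps$. For large $L$ we have $q\ge2d$ and $L^{d/q}\le2$. If $|\gamma|\le d+1$ and $t\le T$, then \eqref{cov} gives, at every point $x$,
\[
\E|\partial^\gamma v^{(n)}(t,x)|^2\lesssim L^{-d}\sum_k\jb k^{2d+2}\,\E|a^{(n)}_k(t)|^2\lesssim L^{-4n\eps}.
\]
By \eqref{hyper} with $D=2n+1$,
\[
\big(\E|\partial^\gamma v^{(n)}(t,x)|^q\big)^{1/q}\lesssim q^{n+1/2}L^{-2n\eps}\lesssim L^{\eps/2-n\eps}.
\]
The embedding $W^{1,2d}\subset L^\infty$ on unit cubes and H\"older's inequality give
\[
\|f\|_{W^{d,\infty}}\le C_d\max_{|\gamma|\le d+1}\|\partial^\gamma f\|_{L^q(\T^d_L)},
\]
with $C_d$ independent of $q\ge2d$ and of $L$. By Jensen's inequality in $t$ and Fubini's theorem in $x$,
\[
(\E Y_n^q)^{1/q}\le\sup_{t\le T}\big(\E\|v^{(n)}(t)\|^q_{W^{d,\infty}}\big)^{1/q}\lesssim L^{d/q}L^{\eps/2-n\eps}\lesssim L^{\eps/2-n\eps}.
\]
By Markov's inequality, $Y_n$ exceeds $3(\E Y_n^q)^{1/q}$ with probability at most $3^{-q}$. Finally, $(N+1)3^{-q}\le e^{-L^\eps}$ for large $L$.
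\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $\beta$ be as in Theorem \ref{sums}. Choose an integer $N$ with $N\eps\ge4A+3d$. Since $\lambda\ge L^{-A}$, we have
\begin{equation}\label{small}
L^{d/2-N\eps}\le L^{-4A-2d}\le\alpha^2,\qquad L^de^{-L^\eps/2}\lesssim\alpha^2 .
\end{equation}

\begin{enumerate}[1),leftmargin=*]
\item \emph{Existence.} Let $E$ be the event \eqref{good}. Propositions \ref{likely} and \ref{stab} give the probability bound and the existence statement.

From now on $L^\eps\le t\le T$. Then $\alpha t\le L^{-2\eps}$ and $t\le L^{d-2\eps}$. Any error of size $O(\alpha^2)=O(1/\tau)$ is acceptable in \eqref{asym}.

\item \emph{Passing to the expansion.} Put $b_k=\sum_{n\le N}a^{(n)}_k$. By \eqref{cov}, $\E|b_k|^4\lesssim1$. On $E$, Parseval's identity gives $|a_k-b_k|\le\|v-V\|_{L^2}\lesssim L^{d/2-N\eps}$. Hence, by the Cauchy--Schwarz inequality and \eqref{small},
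\[
\Big|\E\big[|a_k|^2\mathbf 1_E\big]-\E|b_k|^2\Big|\lesssim L^{d/2-N\eps}+\PP(E^c)^{1/2}\lesssim\alpha^2.
\]
Expand $\E|b_k|^2$. By \eqref{cov}, the terms of total order greater than $N$ contribute $O((\alpha t)^{N+1})=O(\alpha^2)$. Since $\rho_k^{(0)}=\phi(k)$ and $\rho^{(1)}_k=0$,
\[
\E\big[|a_k(t)|^2\mathbf 1_E\big]=\phi(k)+\rho_k^{(2)}(t)+\sum_{n=3}^N\rho^{(n)}_k(t)+O(1/\tau).
\]

\item \emph{Higher order terms.} By Proposition \ref{higher},
\[
\sum_{n=3}^N|\rho^{(n)}_k(t)|\lesssim\frac t\tau L^{-2\eps}\log L\lesssim L^{-\eps}\frac t\tau.
\]

\item \emph{The kinetic limit.} Apply Lemma \ref{second}, and then \eqref{sum1} with $f=\Phi$. Uniformly in $k$,
\[
\rho^{(2)}_k(t)=\frac t\tau\Big[\mathcal T(\phi)(k)+O\big(t^{-1}+L^{-\eps}+tL^{-d}\big)\Big]=\frac t\tau\Big[\mathcal T(\phi)(k)+O(L^{-\eps})\Big].
\]
This proves \eqref{asym}.

\item \emph{Dimensions three and four.} The solution is global by the results quoted in Section \ref{quoted}. Conservation of mass gives $|a_k(t)|^2\le\sum_l\phi(l)\lesssim L^d$. By \eqref{small}, $\E[|a_k|^2\mathbf 1_{E^c}]\lesssim\alpha^2$, so the factor $\mathbf 1_E$ may be removed. \qed
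\end{enumerate}

\section{Number theoretic results}\label{s:nt}

It remains to prove the two estimates on lattice sums used above. Here $\Omega=\Omega(z)$ is the quadratic form in \eqref{param}.

\begin{theorem}\label{sums}
Let $d\ge3$. For almost every $\beta\in[1,2]^d$ the following holds. If $0<\eps\le\frac14$, $L\ge2$, $1\le t\le L^{d-2\eps}$ and $\|f\|_*\lesssim1$, then
\begin{gather}
L^{-2d}\sum_zf(z)K_t(\Omega)=t\int_{\R^{2d}}f\,\delta(\Omega)\,dz+O(1+tL^{-\eps}),\label{sum1}\\
L^{-2d}\sum_z\jb z^{-5d}\min(t,|\Omega|^{-1})\lesssim\log(2t).\label{sum2}
\end{gather}
\end{theorem}

We will compare
\[
S(s)=L^{-2d}\sum_zf(z)\,e(s\Omega)\qquad\text{and}\qquad I(s)=\int_{\R^{2d}}f(z)\,e(s\Omega)\,dz.
\]
For $|s|\le\sqrt L$ they nearly coincide. For larger $|s|$ both are small, the sum being controlled by the even function
\[
G_L(s)=\frac1L\sum_{\mu,\nu\in\Z}\Big\langle\frac\nu L\Big\rangle^{-2}\Big\langle L\mu-\frac{2s\nu}L\Big\rangle^{-2}.
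\]

\subsection{Bounds valid on every torus}

\begin{lemma}\label{poisson}
If $\|f\|_*\lesssim1$, then for every $\beta\in[1,2]^d$ and $s\in\R$,
\[
|I(s)|\lesssim\jb s^{-d},\qquad|S(s)|\lesssim\prod_{j=1}^dG_L(\beta_js),\qquad|S(s)-I(s)|\lesssim\Big(\frac{\jb s}L\Big)^{2d+1}.
\]
\end{lemma}

\begin{proof}
Let $\tilde f(\xi,\zeta)=\int f(\xi,\eta)\,e(-\eta\cdot\zeta)\,d\eta$. Integration by parts gives
\[
|\tilde f(\xi,\zeta)|\lesssim\jb\xi^{-2d}\jb\zeta^{-2d}\le\prod_{j=1}^d\jb{\xi_j}^{-2}\jb{\zeta_j}^{-2}.
\]
Write $\beta\xi=(\beta_1\xi_1,\dots,\beta_d\xi_d)$, so that $\Omega=2\eta\cdot\beta\xi$. Integration in $\eta$ and Poisson summation in $\eta$ give, respectively,
\[
I(s)=\int\tilde f(\xi,-2s\beta\xi)\,d\xi,\qquad S(s)=L^{-d}\sum_{\xi\in\Z^d_L}\sum_{\mu\in\Z^d}\tilde f(\xi,L\mu-2s\beta\xi).
\]
The first two bounds follow.

For the third, put $f_s=f\,e(s\Omega)$. Its derivatives of order $2d+1$ are $O(\jb s^{2d+1}\jb z^{1-3d})$, so their $L^1(\R^{2d})$ norms are $O(\jb s^{2d+1})$. Poisson summation in all $2d$ variables gives
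\[
|S(s)-I(s)|\le\sum_{\mu\in\Z^{2d}\setminus\{0\}}|\widehat{f_s}(L\mu)|\lesssim\sum_{\mu\in\Z^{2d}\setminus\{0\}}\Big(\frac{\jb s}{L|\mu|}\Big)^{2d+1}\lesssim\Big(\frac{\jb s}L\Big)^{2d+1}.\qedhere
\]
\end{proof}

\subsection{Averaging over the torus}
The next lemma is the only place where $\beta$ has to be generic.

\begin{lemma}\label{generic}
For almost every $\beta\in[1,2]^d$, all real $L\ge2$ and all $t\in[\sqrt L,L^d]$,
\[
\int_{\sqrt L}^t\prod_{j=1}^dG_L(\beta_js)\,ds\lesssim_\beta(\log L)^3\big(tL^{-d}+L^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
\underline{Step 1: the mean of one factor.} The function $g(\zeta)=\sum_{\mu\in\Z}\jb{L\mu-\zeta}^{-2}$ has period $L$, and its integral over a period is $\pi$. Its mean over any interval of length $\ell$ is therefore at most $\pi(L^{-1}+\ell^{-1})$. Let $s>0$ and $\nu\neq 0$. As $b$ runs over $[1,2]$, the point $2bs\nu/L$ runs over an interval of length $2s|\nu|/L$. For $\nu=0$ we use $g(0)\lesssim1$. Thus
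\begin{equation}\label{mean}
\int_1^2G_L(bs)\,db\lesssim\frac1L+\frac1L\sum_{\nu\ne0}\Big\langle\frac\nu L\Big\rangle^{-2}\Big(\frac1L+\frac L{s|\nu|}\Big)\lesssim\frac1L+\frac{\log L}s.
\end{equation}

\underline{Step 2: dyadic sizes.} For $\Lambda\in\{2,4,8,\dots\}$ define
\[
Z_\Lambda(\beta)=\int_{\sqrt\Lambda}^{\Lambda^d}\frac{\prod_jG_\Lambda(\beta_js)}{s\Lambda^{-d}+\Lambda^{-1/2}}\,ds.
\]
By Fubini's theorem and \eqref{mean}, and since $d\ge3$,
\[
\int_{[1,2]^d}Z_\Lambda\,d\beta\lesssim\int_{\sqrt\Lambda}^{\Lambda^d}\frac{\Lambda^{-d}+(\log\Lambda)^ds^{-d}}{s\Lambda^{-d}+\Lambda^{-1/2}}\,ds\lesssim\log\Lambda+(\log\Lambda)^d\Lambda^{1-d/2}\lesssim\log\Lambda.
\]
So $\sum_\Lambda(\log\Lambda)^{-3}Z_\Lambda(\beta)$ is integrable in $\beta$, and hence finite almost everywhere. For such $\beta$ we have $Z_\Lambda(\beta)\lesssim_\beta(\log\Lambda)^3$ for all dyadic $\Lambda$.

\underline{Step 3: all sizes.} Given $L$, choose the dyadic $\Lambda$ with $\Lambda/2<L\le\Lambda$, and put $\kappa=\Lambda^2/L^2\in[1,4)$. Writing $L\mu-2s\nu/L=L(\mu-2s\nu/L^2)$ and comparing term by term, we find $G_L(s)\le8\,G_\Lambda(\kappa s)$. Multiplication by $\kappa$ maps $[\sqrt L,L^d]$ into $[\sqrt\Lambda,\Lambda^d]$. Therefore
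\[
\int_{\sqrt L}^t\prod_jG_L(\beta_js)\,ds\lesssim\int_{\sqrt\Lambda}^{\kappa t}\prod_jG_\Lambda(\beta_js)\,ds\le\big(\kappa t\Lambda^{-d}+\Lambda^{-1/2}\big)Z_\Lambda(\beta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sums}}
Let $\beta$ be as in Lemma \ref{generic}. For $|s|\le\sqrt L$ use the third bound of Lemma \ref{poisson}. For $|s|>\sqrt L$ use its first two bounds and Lemma \ref{generic}. This gives
\begin{equation}\label{SI}
\int_{-t}^t|S(s)-I(s)|\,ds\lesssim L^{-d}+L^{-(d-1)/2}+(\log L)^3\big(tL^{-d}+L^{-1/2}\big)\lesssim L^{-\eps}.
\end{equation}
Next, $h^{-1}\chi(\Omega/h)=\int\widehat\chi(hs)\,e(s\Omega)\,ds$ and $I$ is integrable. By dominated convergence,
\[
\int f\,\delta(\Omega)\,dz=\int_\R I(s)\,ds=O(1).
\]
Since $K_t(\Omega)=\int_{-t}^t(t-|s|)\,e(s\Omega)\,ds$, we deduce from \eqref{SI} that
\[
L^{-2d}\sum_zfK_t(\Omega)=\int_{-t}^t(t-|s|)S(s)\,ds=t\int_\R I(s)\,ds-\int_\R\min(|s|,t)\,I(s)\,ds+O(tL^{-\eps}).
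\]
The last integral is $O(1)$, because $|I(s)|\lesssim\jb s^{-d}$ and $d\ge3$. This proves \eqref{sum1}.

Finally, $K_r(\Omega)\ge(2r/\pi)^2$ whenever $2r|\Omega|\le1$. Hence
\[
\min(t,|\Omega|^{-1})\le2\int_0^t\mathbf 1_{2r|\Omega|\le1}\,dr\lesssim1+\int_1^tK_r(\Omega)\,\frac{dr}{r^2}.
\]
By \eqref{sum1} with $f=\jb z^{-5d}$, we have $L^{-2d}\sum_z\jb z^{-5d}K_r(\Omega)\lesssim r$ for $1\le r\le t$. Summing the previous display against $L^{-2d}\jb z^{-5d}$ therefore gives $O(1+\log t)$, which is \eqref{sum2}. \qed

\end{document}
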